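# Short proofs of the minimax rates for factor models without strong factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu (2019) proved that a missing entry of a bounded $n\times T$ one-factor matrix of strength $\tau$, observed in Gaussian noise, can be learned at the rate $\min\{1,\sqrt{n+T}/\tau\}$ and no faster. The hard part is the upper bound for his principal components estimator. We prove it in one page, using rotational symmetry and a second-moment calculation. The proof needs no series expansion, decoupling or leave-one-out construction. It also gives a stronger conclusion under a weaker hypothesis. We give an equally short proof of his second rate theorem, on panel regression with interactive fixed effects.

## 1. Results and previous work

For a matrix, $\|\cdot\|$ is the operator norm, $\|\cdot\|_\infty$ the largest absolute entry, and $\sigma_j(\cdot)$ the $j$th singular value. We write $\langle P,Q\rangle=\operatorname{tr}(P'Q)$. For a vector, $\|x\|$ is the Euclidean norm and $x_{-1}$ is $x$ without its first coordinate. Throughout, $n,T\ge2$.

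### The main theorem

Let $X=M+Z\in\mathbb R^{n\times T}$, where $Z$ has independent $N(0,1)$ entries. We observe every entry except $X_{11}$ and want to learn $M_{11}$. For $\kappa,\tau>0$, put
$$\mathcal M(\tau)=\{M:\ \operatorname{rank}M=1,\ \|M\|_\infty\le\kappa,\ \|M\|\ge\tau\},\qquad \rho(\tau)=\min\{1,\sqrt{n+T}/\tau\}.$$
Write $X=(y,W)$, where $y$ is the first column, and let $\hat u$ be a top unit left singular vector of $W$. Zhu's estimator, a version of the tall-wide estimator of Bai and Ng [3], is
$$\hat M_{11}=\frac{\hat u_1\,\hat u_{-1}'y_{-1}}{\|\hat u_{-1}\|^2}.$$

**Theorem A.** *Fix $\alpha\in(0,1)$.*

*(a) If $\tau\ge3\kappa\sqrt{n+T}$, then for every $M\in\mathcal M(\tau)$,*
$$\mathbb E|\hat M_{11}-M_{11}|\le 5\kappa\,\frac{\sqrt{n+T}}{\tau}.$$

*(b) Let $\tau\le\kappa\sqrt{nT}/2$. Every test of level $\alpha$ for $\{M\in\mathcal M(\tau):M_{11}=0\}$ has power at most $2\alpha$ at some $M\in\mathcal M(\tau)$ with $M_{11}\ge\alpha\kappa\rho(\tau)/\sqrt2$.*

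*(c) Let $\tau\le\kappa\sqrt{nT}/2$. The minimax expected length of $1-\alpha$ confidence intervals for $M_{11}$ over $\mathcal M(\tau)$ is of order $\rho(\tau)$, with constants depending only on $\alpha$ and $\kappa$. One interval, which does not depend on $\tau$, attains this order.*

This contains Theorems 1 and 2 and Corollaries 1 and 2 of [14]. Theorem 2 there assumes $\tau\ge4\max\{\sqrt{10}\kappa,2\}\sqrt{3(n+T)}$. It concludes that the error exceeds $C\sqrt{n+T}/\tau$ with probability at most $\alpha$, for an unspecified $C$. By (a) and Markov's inequality, $C=5\kappa/\alpha$ works. The lower bounds in [14] assume $\tau\le\kappa\sqrt{nT}/12$.

### The panel theorem

Now we observe two $n\times T$ matrices,
$$Y=M+X\beta+\varepsilon,\qquad X=D+U.$$
Here $\operatorname{rank}M\le r_0$ and $\operatorname{rank}D\le r_1$, and $M,D$ are otherwise arbitrary. The entries of $\varepsilon$ and $U$ are independent centered normals with standard deviations $\sigma_\varepsilon,\sigma_u\in[\kappa^{-1},\kappa]$, and $|\beta|\le\kappa$.

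Put $k=r_0+r_1$. Let $A$ be the projection onto the orthogonal complement of the top $r_1$ left singular vectors of $X$. Define $B$ in the same way from the top $k$ left singular vectors of $Y$. Zhu's estimator is
$$\hat\beta=\frac{\operatorname{tr}A}{\operatorname{tr}(BA)}\cdot\frac{\langle BY,AX\rangle}{\langle AX,AX\rangle}.$$
In his notation, $\operatorname{tr}A=n-r_1$ and $\operatorname{tr}(BA)=n-\hat r$.

**Theorem B** ([14, Theorem 6]). *For each $\eta\in(0,1)$ there is $C=C(\eta,\kappa,r_0,r_1)$ such that, for all $T\ge n>k+r_1$ and all parameters as above,*
$$\mathbb P\big(\sqrt{nT}\,|\hat\beta-\beta|>C\big)\le\eta.$$

A lower bound on $n$ is implicit in [14]. The estimator is undefined for $n\le k$, and the proof there lets $n\to\infty$ with the ranks fixed.

### Previous proofs

The difficulty in Theorem A(a) is that one coordinate of the error in $\hat u$ is multiplied by a number as large as $\kappa\sqrt n$. A Euclidean perturbation bound alone therefore loses a factor $\sqrt n$. Zhu recovers this factor in his Lemmas 3–5. He expands the error in an infinite matrix power series, decouples the first row of the noise, and bounds the resulting terms separately. For Theorem B he uses four more lemmas (6–9) and a four-term expansion of the numerator.

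There are other methods for controlling coordinates of singular vectors. Koltchinskii and Xia [6] use resolvent expansions and Gaussian isoperimetry. Leave-one-out analysis [1] has been developed for weak factors by Fan, Yan and Zheng [4], and for missing panel entries by Yan and Wainwright [13]. These works treat more general models, but using them here would move the difficulty into their proofs. For panel regression, Armstrong, Weidner and Zeleneev [2] allow much more general errors. They obtain the rate $(nT)^{-1/2}$ for a different estimator when $n\asymp T$. I know of no earlier complete proof of Theorem A(a) or Theorem B simpler than Zhu's.

### What is new

The contribution is the proofs of the two upper bounds.

* **Theorem A(a), Section 3.** The part of $\hat u$ orthogonal to the signal points in a uniformly random direction. This symmetry is known: it is due to Paul [8] for spiked covariance models (see also [5]), and is used for spectral clustering in [7]. We reprove it in three lines. We show that it controls both the numerator and the denominator of Zhu's estimator, so the whole series argument can be dropped. The result is a finite-sample bound in expectation, with an explicit constant and a smaller signal threshold.
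* **Theorem B, Section 5.** We rotate the signal into $k$ columns and apply Pythagoras' theorem. The cross terms of the original expansion do not appear.

The lower bounds were already short. We include them for completeness, using Zhu's constructions and Pratt's identity [9]. Our proofs rely on the Gaussian noise assumed throughout [14].

## 2. Standard facts

Weyl's inequality gives $\sigma_{r+1}(S+G)\le\|G\|$ whenever $\operatorname{rank}S\le r$. Hence, if $\Pi$ projects onto the orthogonal complement of the top $r$ left singular vectors of $S+G$,
$$\|\Pi(S+G)\|\le\|G\|.\tag{F1}$$

If $G$ is $n\times m$ with independent $N(0,1)$ entries, then
$$\mathbb E\|G\|^2\le(\sqrt n+\sqrt m)^2+1,\tag{F2}$$
$$\mathbb E\|GG'-mI\|\le C(\sqrt{nm}+n),\tag{F3}$$
where $C$ is absolute. Fact (F2) combines $\mathbb E\|G\|\le\sqrt n+\sqrt m$ [11, Theorem 5.32] with the Gaussian Poincaré bound $\operatorname{Var}\|G\|\le1$. Fact (F3) is [12, Theorem 4.7.1] and is used only for Theorem B. Both concern pure noise, and [14] uses their tail versions.

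The lower bounds use Pinsker's inequality, $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$ [10, Lemma 2.5].

## 3. Proof of Theorem A(a)

Write $M=uf'$ with $\|u\|=1$ and $\|f\|\ge\tau$, and put $\mu=\max_i|u_i|$. We have $\mu|f_t|\le\kappa$ for every $t$, and $n\mu^2\ge1$. Therefore
$$\mu\le\frac{\kappa\sqrt T}{\tau}<\frac13,\qquad n\ge10,\qquad \|f_{-1}\|^2\ge\tau^2-n\kappa^2\ge\frac89\tau^2.\tag{1}$$

The data are $W=uf_{-1}'+G$ and $y_{-1}=f_1u_{-1}+z$, where $G$ and $z$ are independent and standard Gaussian. The estimator does not depend on the sign of $\hat u$, so write
$$\hat u=u\cos\theta+w\sin\theta,\qquad 0\le\theta\le\pi/2,\quad w\perp u,\quad\|w\|=1.$$
Since $W$ has a density, $(\theta,w)$ is almost surely uniquely determined by $W$.

**The angle is small.** Let $\Pi=I-\hat u\hat u'$. By (F1),
$$\|f_{-1}\|\sin\theta=\|\Pi(W-G)\|\le2\|G\|.$$
By (F2), $\mathbb E\|G\|^2\le2(n+T)$. With (1), this gives
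$$\mathbb E\sin^2\theta\le9(n+T)/\tau^2.\tag{2}$$

**The direction is uniform.** Let $O$ be an orthogonal matrix that fixes $u$. Then $OW$ has the same law as $W$, and replacing $W$ by $OW$ replaces $(\theta,w)$ by $(\theta,Ow)$. Averaging over $O$ shows that $w$ is uniform on the unit sphere of $u^\perp$ and independent of $\theta$.

The projection of the first basis vector onto $u^\perp$ has length $\sqrt{1-u_1^2}$. Hence $w_1=\omega\sqrt{1-u_1^2}$, where $\omega$ has the law of $g_1/\|g\|$ for $g\sim N(0,I_{n-1})$. In particular,
$$\mathbb Ew_1=0,\qquad \mathbb Ew_1^2=\frac{1-u_1^2}{n-1}=\frac{u_2^2+\dots+u_n^2}{n-1}\le\mu^2.$$
So for any functions $a,b$ of $\theta$ with $a^2+b^2=1$,
$$\mathbb E\big[(au_1+bw_1)^2\mid\theta\big]\le\mu^2.\tag{3}$$

**The error.** We have $\|\hat u_{-1}\|^2=1-\hat u_1^2$ and $\hat u_{-1}'u_{-1}=\cos\theta-\hat u_1u_1$. Substituting gives $\hat M_{11}-M_{11}=N/(1-\hat u_1^2)$, where
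$$\begin{aligned}N&=f_1(\hat u_1\cos\theta-u_1)+\hat u_1\hat u_{-1}'z\\&=f_1\sin\theta\,(w_1\cos\theta-u_1\sin\theta)+\hat u_1\hat u_{-1}'z.\end{aligned}$$
Given $W$, the last term is centered and has variance at most $\hat u_1^2=(u_1\cos\theta+w_1\sin\theta)^2$. Applying (3) to both terms, and then (1) and (2), we get
$$\mathbb EN^2\le f_1^2\mu^2\,\mathbb E\sin^2\theta+\mu^2\le10\kappa^2(n+T)/\tau^2.\tag{4}$$

For the denominator, Cauchy–Schwarz gives $\hat u_1^2\le u_1^2+w_1^2$, so
$$1-\hat u_1^2\ge(1-u_1^2)(1-\omega^2)\ge\tfrac89(1-\omega^2).$$
The variable $(1-\omega^2)^{-1}$ has the law of $1+g_1^2/\chi^2_{n-2}$, with numerator and denominator independent. Since $n\ge10$,
$$\mathbb E(1-\hat u_1^2)^{-2}\le\frac{81}{64}\Big(1+\frac2{n-4}+\frac3{(n-4)(n-6)}\Big)<2.\tag{5}$$

By (4), (5) and Cauchy–Schwarz, $\mathbb E|\hat M_{11}-M_{11}|\le\sqrt{20}\,\kappa\sqrt{n+T}/\tau$. ∎

## 4. Proof of Theorem A(b) and (c)

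We first record Pratt's argument. Let $P_x$, for $|x|\le h$, be laws of the data under which the target equals $t+x$. Suppose that an interval $J$ covers the target with probability at least $p$ under each $P_x$. By Fubini's theorem, its length satisfies
$$\mathbb E_0|J|\ge\int_{-h}^hP_0(t+x\in J)\,dx\ge\int_{-h}^h\big(p-\mathrm{TV}(P_x,P_0)\big)_+\,dx.\tag{6}$$
If $\mathrm{TV}(P_x,P_0)\le|x|/h$, the right side is at least $p^2h$.

**Lower bounds.** The problem is symmetric under transposition, so assume $T\ge n$. Put
$$b=\frac{2\tau}{\sqrt{nT}}\le\kappa,\qquad h=\kappa\min\Big\{1,\frac{\sqrt T}{\tau}\Big\}\ge\frac{\kappa\rho(\tau)}{\sqrt2}.$$
For $|x|\le h$, let $P_x$ be the law of the data under
$$M^x=(\kappa,b,\dots,b)'\,(x/\kappa,1,\dots,1).$$
Then $M^x_{11}=x$, $\|M^x\|_\infty\le\kappa$ and $\|M^x\|\ge b\sqrt{(n-1)(T-1)}\ge\tau$. So $M^x\in\mathcal M(\tau)$.

The observed parts of $M^x$ and $M^0$ are at Euclidean distance $d=|x|b\sqrt{n-1}/\kappa\le2|x|/h$. Thus $\mathrm{KL}=d^2/2$, and $\mathrm{TV}(P_x,P_0)\le|x|/h$. Taking $x=\alpha h$ proves (b). By (6), every $1-\alpha$ confidence interval has $\mathbb E_0|J|\ge(1-\alpha)^2h$. This is the lower bound in (c).

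**An adaptive interval.** Let $\tilde M_{11}$ be $\hat M_{11}$ clipped to $[-\kappa,\kappa]$, and let $X^\circ$ be $X$ with its missing entry set to zero. Put
$$s=\sqrt{n+T},\qquad q=\frac{s}{s+\|M\|},\qquad\hat q=\frac{s}{s+\|X^\circ\|}.$$
Then $\mathbb E|\tilde M_{11}-M_{11}|\le C_\kappa q$. This follows from (a) with $\tau=\|M\|$ if $\|M\|\ge3\kappa s$, and from the trivial bound $2\kappa$ otherwise.

Since $\|X^\circ-M\|\le\|Z\|+|X_{11}|\le2\|Z\|+\kappa$, both $q/\hat q$ and $\hat q/q$ are at most
$$R=1+(2\|Z\|+\kappa)/s.$$
By (F2), $\mathbb ER\le C_\kappa$, after enlarging $C_\kappa$.

Take $K=2C_\kappa/\alpha$. The interval $\tilde M_{11}\pm K^2\hat q$ can miss $M_{11}$ only if $|\tilde M_{11}-M_{11}|>Kq$ or $R>K$. By Markov's inequality, this has probability at most $\alpha$. The expected length is at most $2K^2C_\kappa q$, and $q\le\rho(\tau)$ on $\mathcal M(\tau)$. ∎

## 5. Proof of Theorem B

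In this section, $\lesssim$ hides constants that depend only on $\kappa,r_0,r_1$.

Write $Y=(M+\beta D)+V$. The signal $M+\beta D$ has rank at most $k$, and $V=\beta U+\varepsilon$ has i.i.d. centered normal entries of bounded variance.

Multiplying $X$ and $Y$ on the right by a fixed orthogonal matrix changes neither $\hat\beta$ nor the law of the noise. The rows of $M$ and $D$ together span at most $k$ dimensions. We may therefore assume that both matrices vanish in their last $m=T-k$ columns. Splitting off these columns gives
$$X=(X_0,U_1),\qquad Y=(Y_0,V_1),\qquad V_1=\beta U_1+\varepsilon_1.$$

**The first $k$ columns.** By (F1), $\|AX\|\le\|U\|$. For a unit vector $x$ in the range of $A$, Pythagoras' theorem gives
$$\begin{aligned}\|X_0'x\|^2&=\|X'x\|^2-\|U_1'x\|^2\le\|U\|^2-\|U_1'x\|^2\\&\le k\sigma_u^2+\|UU'-T\sigma_u^2I\|+\|U_1U_1'-m\sigma_u^2I\|.\end{aligned}$$
Take the supremum over $x$. Then (F3) and $n\le T$ give $\mathbb E\|AX_0\|^2\lesssim\sqrt{nT}$. The same argument gives $\mathbb E\|BY_0\|^2\lesssim\sqrt{nT}$. Both matrices have $k$ columns, so
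$$\mathbb E|\langle BY_0,AX_0\rangle|\le k\,\mathbb E\big(\|BY_0\|\,\|AX_0\|\big)\lesssim\sqrt{nT}.\tag{7}$$

**The other columns.** Put $\Delta=U_1V_1'-m\beta\sigma_u^2I$, so that
$$\langle BV_1,AU_1\rangle=m\beta\sigma_u^2\operatorname{tr}(BA)+\operatorname{tr}(BA\Delta).\tag{8}$$
The matrix $I-BA=(I-B)+B(I-A)$ is a sum of two contractions, of ranks at most $k$ and $r_1$. Hence
$$\operatorname{tr}(BA)\ge n-k-r_1,\qquad|\operatorname{tr}(BA\Delta)|\le|\operatorname{tr}\Delta|+(k+r_1)\|\Delta\|.\tag{9}$$

The trace of $\Delta$ is a sum of $nm$ independent centered variables of bounded variance, so $\mathbb E|\operatorname{tr}\Delta|\lesssim\sqrt{nT}$. Next, stack $U_1/\sigma_u$ and $\varepsilon_1/\sigma_\varepsilon$ into a $2n\times m$ standard Gaussian matrix $G$. Then $\Delta$ is a linear combination of two blocks of $GG'-mI$, with coefficients $\beta\sigma_u^2$ and $\sigma_u\sigma_\varepsilon$. So (F3) gives $\mathbb E\|\Delta\|\lesssim\sqrt{nT}$.

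**The ratio.** We have $\hat\beta=a/b$, where
$$a=\frac{\langle BY,AX\rangle}{m\operatorname{tr}(BA)},\qquad b=\frac{\langle AX,AX\rangle}{m\operatorname{tr}A}.$$
Since $T\ge n>k+r_1$, we have $m(n-k-r_1)\gtrsim nT$. Thus (7)–(9) give the first of the bounds
$$\mathbb E|a-\beta\sigma_u^2|\lesssim(nT)^{-1/2},\qquad\mathbb E|b-\sigma_u^2|\lesssim(nT)^{-1/2}.\tag{10}$$
The second is the same calculation with $(B,Y,V,\beta)$ replaced by $(A,X,U,1)$.

Now $\hat\beta-\beta=(a-\beta b)/b$, and $\mathbb E|a-\beta b|\lesssim(nT)^{-1/2}$. By Markov's inequality, it suffices to find $\delta=\delta(\eta,\kappa,r_0,r_1)>0$ with $\mathbb P(b<\delta)\le\eta/2$.

For all sufficiently large $nT$, (10) shows that $\delta=1/(2\kappa^2)$ works. For each of the finitely many remaining pairs $(n,T)$, Weyl's inequality gives
$$mn\,b\ge\|AU_1\|^2\ge\kappa^{-2}\sigma_{r_1+1}(U_1/\sigma_u)^2,$$
because $U_1-AU_1$ has rank at most $r_1$. The law of the right side does not depend on the unknown parameters. It is almost surely positive because $n,m>r_1$. So a small enough $\delta$ works for these pairs too. ∎

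## 6. The remaining theorems of [14]

Zhu's impossibility results for an unknown number of factors also follow from (6), applied to his constructions. This improves the constants.

**Missing entry (Theorems 3–5 of [14]).** Let $\tau_1\le\tau_0$. Suppose that $J$ has coverage at least $p$ over
$$\{M:\ \operatorname{rank}M\le2,\ \|M\|_\infty\le\kappa,\ \sigma_1(M)\ge\tau_1,\ \sigma_2(M)\le\tau_2\}.$$
Fix $\eta\in(0,1)$ and any rank-one $M$ with $\|M\|_\infty\le(1-\eta)\kappa$ and $\|M\|\ge(1+\eta)\tau_0$. Put $h=\min\{\kappa\eta,\tau_0\eta,\tau_2\}$.

Adding $x\in[-h,h]$ to $M_{11}$ keeps the matrix in the displayed class, by Weyl's inequality. It does not change the law of the data. So (6) gives
$$\mathbb E_M|J|\ge2ph.$$
With $p=1-\alpha$ this implies Theorem 5, whose bound is $(1-2\alpha)h$.

If $\tau_0\le\kappa\sqrt{nT}/3$, we may take $\eta=1/2$ and every entry of $M$ equal to $\kappa/2$. When $\tau_0,\tau_2\gtrsim1$, we then have $h\gtrsim1$, which gives Theorem 3. In the same setting, if the expected length tends to zero on $\mathcal M(\tau_0)$, the worst-case coverage tends to $0$. This sharpens the bound $1/2$ in Theorem 4.

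**Panel regression (Theorem 7 of [14]).** Let $\sigma_u=\sigma_\varepsilon=1$. Suppose that $J$ covers $\beta$ with probability at least $p$ whenever $\operatorname{rank}M\le2$, $\operatorname{rank}D=1$ and $|\beta|\le1$.

Fix any rank-one $M$ and $D$. For $|x|\le h=2/\sqrt{nT}$, let $P_x$ be the law with fixed effects $M-xD$ and coefficient $\beta=x$. Under $P_x$ we have $X=D+U$ and $Y=M+xU+\varepsilon$. Conditioning on $X$ gives $\mathrm{KL}(P_x,P_0)=x^2nT/2$, so $\mathrm{TV}(P_x,P_0)\le|x|/h$. Hence, for every $c>0$,
$$\mathbb E_0|J|\ge\frac{2p^2}{\sqrt{nT}},\qquad P_0\Big(|J|\ge\frac c{\sqrt{nT}}\Big)\ge2p-1-\frac c2.$$
The first bound is (6). For $c\le2$, the second is a union bound for the event that $J$ contains both $0$ and $c/\sqrt{nT}$. For $c>2$ it is trivial. With $p=1-\alpha$, these bounds imply Theorem 7.
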